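\documentclass[pre,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Condensation of Fluctuations in the Ising Model: a Proof in Every Dimension $d\geq 2$ and at Every Temperature below $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that antiperiodic boundary conditions turn the ferromagnetic phase of the Ising model into an ergodic phase with macroscopic fluctuations of the magnetization. The evidence was an exact calculation in $d=1$ and simulations in $d=2$. Here we prove a quantitative form of this picture for every $d\geq 2$ and every $0<T<T_c$. In a system of side $L$ the magnetization becomes uniformly distributed between its two spontaneous values. Every correlation function factorizes into the one of the pure phase and an explicit piecewise linear function. The errors are at most $L^{-1/2}$, up to logarithms. Furthermore, the Glauber dynamics started from a typical equilibrium configuration reaches the full symmetric distribution within a time $\exp(L^{d-3/2+o(1)})$, whereas periodic boundary conditions require at least $\exp(cL^{d-1})$. The proof makes no assumption on the roughness of the interface or on the strict convexity of the surface tension.
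\end{abstract}

\maketitle

\section{Introduction}

When several phases coexist, boundary conditions decide which of them a large system displays and whether it can pass from one to another. The Ising ferromagnet is the simplest example. With periodic boundary conditions (PBC) and $T<T_c$, the magnetization density $m$ settles near one of the spontaneous values $m_\pm=\pm m_+$ and remains there for a time exponential in the cross section. Fierro, Coniglio and Zannetti~\cite{FCZ} argued that the behavior is very different if one direction is made antiperiodic (APBC). An interface is then forced into the system, its translations spread $m$ uniformly over $[m_-,m_+]$, correlations decay linearly on the scale of the system, and ergodicity survives. They called this {\it condensation of fluctuations}, and later related it to phase ordering~\cite{FCZ2}. Their evidence consists of exact results for the chain at $T=0$~\cite{Antal}, simulations in $d=2$, and an assumption of independence between thermal and interfacial fluctuations.

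Let us recall what rigorous theory has to say. Interfaces are understood in detail in $d=2$~\cite{Gallavotti,IS}. In $d\geq3$ they are known to be rigid at sufficiently low temperature~\cite{Dobrushin,Beijeren,SV}. In these two regimes the uniform limit law is what the existing theory leads one to expect. For $d\geq3$ and arbitrary $T<T_c$, the available theory~\cite{Bodineau99,CP,BIV} says that interfaces approach minimizers of the surface free energy, and gives no rate. To single out the flat minimizer one needs a strict convexity property of the surface tension, of which we know no proof up to $T_c$. Flatness matters here, because a corrugated interface would give a different distribution of $m$. As for the dynamics, there are strong bounds for plus boundary conditions in $d=2$~\cite{Martinelli,GG} and for relaxation within one phase with PBC~\cite{GS}. They do not cover an interface which must travel around an antiperiodic system.

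The purpose of this paper is to settle the whole range $d\geq2$, $0<T<T_c$. We write sites as $x=(v,y)$, where $y=x_d$ is the vertical coordinate, and regard an APBC configuration as a function $s_x=\pm1$ on $\mathbb{Z}^d$ with
\be
s_{x+Le_i}=s_x\quad (i<d),\qquad s_{x+Le_d}=-s_x .
\ee
The energy is ${\cal H}=-J\sum_{<xx'>}s_xs_{x'}$ with $J>0$, each bond being counted once modulo $L$. The Gibbs distribution is $\mu\propto e^{-\beta{\cal H}}$, with $\beta=1/T$ and averages $\langle\cdot\rangle$. This is the model of Ref.~\cite{FCZ}, written so that it is invariant under all translations. We set
\[
V=L^d,\qquad m=\frac1V\sum_{x\in\{1,\dots,L\}^d}s_x,\qquad s_X=\prod_{x\in X}s_x ,
\]
and denote by $\langle\cdot\rangle_+$ the infinite-volume plus state. Distances are taken in the maximum norm. The notation $a\lesssim b$ means that $a\leq(\ln L)^Cb$ for all large $L$. The constants $c,C>0$ may change from line to line, and depend only on $d$, $\beta J$ and the number $n$ of spins in a correlation function.

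For every $d\geq2$ and $0<T<T_c$ we prove the following three statements.

\begin{itemize}
\item \underline{Magnetization} - Uniformly over functions $f$ with Lipschitz constant at most one,
\be
\Big|\langle f(m)\rangle-\frac{1}{2m_+}\int_{m_-}^{m_+}f(m')\,dm'\Big|\lesssim L^{-1/2}.
\label{res.1}
\ee

\item \underline{Correlations} - Let $n$ be even. Uniformly over sets $X\subset\mathbb{Z}^d$ of $n$ sites, with diameter at most $(1-1/n)L$ and heights $y_1\leq\dots\leq y_n$,
\be
\Big|\langle s_X\rangle-\langle s_X\rangle_+\Big[1-\frac2L\sum_{k=1}^{n/2}(y_{2k}-y_{2k-1})\Big]\Big|\lesssim L^{-1/2}.
\label{res.2}
\ee
Any $n$ sites of the torus have representatives of this diameter, and odd correlations vanish by symmetry. Hence all correlation functions are covered.

\item \underline{Ergodicity} - Let $Q_t(s,\cdot)$ be the distribution at time $t$ of the heat-bath dynamics started from $s$, each spin being updated at rate one. There is a $C$ such that, for large $L$,
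\be
\sum_s\mu(s)\,\|Q_t(s,\cdot)-\mu\|_{\rm TV}\leq\frac{13}{\ln L}
\quad\text{for}\quad t\geq t_L=\exp\big[L^{d-3/2}(\ln L)^C\big],
\label{res.3}
\ee
where TV denotes total variation. With PBC the left hand side stays above $1/2-o(1)$ up to times $\exp(cL^{d-1})$.
\end{itemize}

The main step is to obtain flatness from reflection positivity~\cite{FILS} in the periodic directions. Reflections in vertical planes alone were used by Shlosman and Vignaud~\cite{SV} to prove rigidity of interfaces in the presence of a small parameter. Here they are applied to coarse-grained variables, and give a diffusive bound on the height fluctuations at all $T<T_c$.

The paper is organized as follows. Section~\ref{sec2} deals with equilibrium and contains the proofs of Eqs.~(\ref{res.1}) and~(\ref{res.2}). Section~\ref{sec3} compares the dynamics under the two boundary conditions and proves Eq.~(\ref{res.3}). Section~\ref{sec4} contains the conclusions.

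\section{Ising model $d\geq2$}
\label{sec2}

\subsection{Cluster representation}

We use the Fortuin-Kasteleyn (FK) representation and its standard properties~\cite{Grimmett}. Given the spins, each bond of the torus with $s_xs_{x'}=1$ is opened independently with probability $p=1-e^{-2\beta J}$. The resulting bond configuration $\omega$ is extended periodically to $\mathbb{Z}^d$. From now on $P$ and $\langle\cdot\rangle$ refer to the joint law of spins, bonds and any auxiliary variables.

Let $\phi_L$ be the FK measure of the periodic model. Let $A$ be the event that no site $x$ is connected to a site $x+Lz$ with $z\in\mathbb{Z}^d$ and $z_d$ odd. Antiperiodic spins which are constant on clusters exist exactly when $\omega\in A$, and then each cluster of the torus has two equally likely spin assignments. Therefore
\be
P(\omega)=\phi_L(\omega\,|\,A),\qquad \phi_L(A)=Z^{(a)}/Z^{(p)}\geq e^{-2\beta JL^{d-1}},
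\label{cond}
\ee
where $Z^{(a)}$ and $Z^{(p)}$ are the APBC and PBC partition functions. The inequality holds because the two Hamiltonians differ on $L^{d-1}$ bonds.

Let $\Lambda_K(x)=x+\{-K,\dots,K\}^d$ and $\Lambda_K=\Lambda_K(0)$. A site $x$ is {\it good} if the restriction of $\omega$ to $\Lambda_K(x)$ has a cluster which touches all $2d$ faces and contains every open path of diameter at least $K$ in the box. We call this the crossing cluster. Otherwise $x$ is {\it bad}.

We need the following known facts about the homogeneous phases. For $T<T_c$ and large $K$,
\begin{align}
&\phi^\xi_{\Lambda_{2K}}(0\text{ is bad})\leq e^{-cK}\quad\text{for every boundary condition }\xi,\label{in.1}\\
&\phi^{\rm wired}_{\Lambda_K}(b\text{ is open})-\phi^{\rm free}_{\Lambda_K}(b\text{ is open})\leq e^{-cK}\quad\text{for a bond $b$ at the origin},\label{in.2}\\
&\phi(\text{the cluster of $0$ is finite and reaches }\partial\Lambda_K)\leq e^{-cK},\label{in.3}\\
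&0\leq G(r)\equiv\langle s_0s_r\rangle_+-m_+^2\leq e^{-c|r|},\label{in.4}
\end{align}
where $\phi$ is the infinite-volume FK measure. For $d\geq3$, Eqs.~(\ref{in.1}) and~(\ref{in.3}) follow from the work of Pisztora~\cite{Pisztora} and Bodineau~\cite{Bodineau05}, and are stated in this form in Ref.~\cite{DGR}. Equations~(\ref{in.2}) and~(\ref{in.4}) are contained in the ratio weak mixing and exponential decay theorems of Duminil-Copin, Goswami and Raoufi~\cite{DGR}. For $d=2$ all four are standard consequences of duality and of exponential decay above $T_c$~\cite{McCoy,Alexander,CM}.

Henceforth $K=\lceil\ln^2L\rceil$, so that $K\lesssim1$ while $e^{-cK}$ is smaller than any power of $1/L$. Sites are {\it separated} if their mutual distances on the torus are at least $10K$. By Eq.~(\ref{in.1}) and the Markov property,
\be
\phi_L(k\text{ given separated sites are bad})\leq e^{-cKk},
\label{peierls}
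\ee
and this remains true conditionally on the bonds outside their boxes $\Lambda_{2K}(x)$.

Next we split each spin into a phase label and a thermal part. As in Refs.~\cite{Bodineau99,CP,BIV}, the label $\lambda_x$ is the spin of the crossing cluster if $x$ is good, and $\lambda_x=0$ if $x$ is bad. It satisfies
\be
\lambda_x=\lambda_{x+re_i}\quad\text{if both sites are good and }1\leq r\leq K.
\label{overlap}
\ee
Indeed, a crossing of $\Lambda_K(x)$ in direction $i$ contains a path of diameter at least $K$ lying in both boxes.

Call a cluster {\it small} if its diameter is less than $K$, and {\it large} otherwise. A good site in a large cluster belongs to its own crossing cluster, so that $s_x=\lambda_x$. We define the periodic field $\psi$ to be $1$ on large clusters. On a small cluster with lexicographically first site $z$ we put $\psi=\lambda_zs_z$ if $z$ is good, and let $\psi$ be an independent fair sign if $z$ is bad. By Eq.~(\ref{overlap}),
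\be
s_x=\lambda_x\psi_x\quad\text{if all sites of $\Lambda_K(x)$ are good.}
\label{split}
\ee
The labels do not involve the spins of small clusters. Hence, given $\omega$, the values of $\psi$ on small clusters are independent fair signs. Let $\Phi$ be the law of $(\omega,\psi)$ obtained by drawing $\omega$ from $\phi_L$, with $\psi=1$ on large clusters and independent fair signs on small ones. Equation~(\ref{cond}) gives
\be
P(\omega,\psi)\leq e^{2\beta JL^{d-1}}\,\Phi(\omega,\psi).
\label{density}
\ee

Under $\Phi$ the field $\psi$ is locally in the plus state. More precisely, let $X$ consist of $n\geq1$ sites and have diameter at most $(1-1/n)L$. Conditionally on $\psi$ outside $X+\Lambda_{5K}$ (modulo $L$),
\be
\big\|\text{law of $\psi$ on $X+\Lambda_K$}-\text{law of the plus state on $X+\Lambda_K$}\big\|_{\rm TV}\leq e^{-cK}.
\label{local}
\ee
To see this, note that the conditioning involves only bonds outside $U=X+\Lambda_{4K}$ and signs of small clusters outside $U$. The field on $X+\Lambda_K$ involves only bonds and small clusters within $X+\Lambda_{2K}$. Both $\phi$ and the conditional bond law lie stochastically between the free and wired measures of $U$. By monotone coupling and Eq.~(\ref{in.2}), their distance on $X+\Lambda_{2K}$ is at most $CK^de^{-cK}$. Finally, the plus state is obtained from $\phi$ by giving fair signs to all finite clusters. By Eq.~(\ref{in.3}) this differs from our rule with probability at most $CK^de^{-cK}$.

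\subsection{Flatness}

For $i<d$ let $\theta$ be the reflection $x_i\to-x_i$. If a real function $F$ depends only on the spins and bonds in $0\leq x_i\leq L/2$, then
\be
\langle F\,\theta F\rangle\geq0 .
\label{rp}
\ee
The usual proof is unaffected by the vertical twist. For even $L$, the two halves are independent mirror copies given the variables in the planes $x_i=0$ and $x_i=L/2$. For odd $L$, summing over the bonds which cross $x_i=L/2$ leaves the factor $\prod(\cosh\beta J+s_xs_{\theta x}\sinh\beta J)$. At fixed variables in the plane $x_i=0$, its expansion gives a sum of squares with positive coefficients. By the Schwarz inequality, every event $E$ in one half then satisfies $P(E)^2\leq P(E\cap\theta E)$.

The first consequence is that the surface-order cost in Eq.~(\ref{cond}) cannot accumulate on any single vertical line. We state this in a form that can be used twice. Suppose that the sites of the torus are {\it marked} by a rule which commutes with translations and reflections and involves only the variables in $\Lambda_{3K}(x)$. Suppose also that, for every $k$,
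\be
P(k\text{ given separated sites are marked})\leq e^{4\beta JL^{d-1}-cKk}.
\label{mark.1}
\ee
Then
\be
P(\text{some vertical line has at least $20K^d$ marked sites})\leq e^{-K}.
\label{mark.2}
\ee

To prove it, let $E$ be the event that a given line has that many marks. On $E$ the line contains $k=K^{d-1}$ separated marks. Center the line in a column of side $10K$, and let $M$ be the largest power of two with $10KM\leq L$. Double the column by reflection in a face, $\log_2M$ times in each horizontal direction. Before each doubling the event fits in one half of the torus. At the end we have $M^{d-1}$ translates of $E$, on lines at least $10K$ apart. Summing Eq.~(\ref{mark.1}) over the heights of the marks, we find
\[
P(E)^{M^{d-1}}\leq e^{4\beta JL^{d-1}}\big(Le^{-cK}\big)^{kM^{d-1}} .
\]
Since $L/M<20K$, it follows that
\[
\ln P(E)\leq K^{d-1}\big(4\beta J\,20^{d-1}+\ln L-cK\big).
\]
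The sum over the $L^{d-1}$ lines gives Eq.~(\ref{mark.2}).

Bad sites satisfy Eq.~(\ref{mark.1}), by Eqs.~(\ref{cond}) and~(\ref{peierls}). So the largest number $N$ of bad sites on a vertical line obeys
\be
\|N\|\lesssim1,\qquad\text{where}\quad\|F\|=\langle|F|^2\rangle^{1/2}.
\label{N}
\ee

The second consequence is that distant lines carry nearly the same labels. For $i<d$ we claim that
\be
\langle R_i(v)\rangle\lesssim L^{1/2},\qquad
R_i(v)=\max_r\sum_{y=1}^L\big|\lambda_{(v+re_i,y)}-\lambda_{(v,y)}\big| .
\label{flat}
\ee
Take $v=0$ and real weights with $|a(y)|\leq1$, and define
\[
F_r=\sum_{y=1}^La(y)\lambda_{(re_i,y)},\qquad g(r)=\|F_r-F_0\|^2 .
\]
By Eq.~(\ref{overlap}), $|F_1-F_0|\leq2N$, so that $g(1)\lesssim1$. By translation invariance $\sqrt g$ is subadditive.

For $K\leq r\leq L/2-K$ we may apply Eq.~(\ref{rp}) to $F_r-F_K$. Since $\theta F_r=F_{-r}$, this gives
\be
0\leq\big\langle(F_r-F_K)(F_{-r}-F_{-K})\big\rangle=g(r+K)-\tfrac12g(2r)-\tfrac12g(2K).
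\label{concave}
\ee
The choice $r=K+2^{j-1}$ yields $g(2K+2^j)\leq2g(2K+2^{j-1})$. Iterating, and then using subadditivity, we obtain for $2^j\leq L/2$
\be
\sqrt{g(2^j)}\leq2^{j/2}\sqrt{g(2K+1)}+\sqrt{g(2K)}\lesssim2^{j/2}.
\label{diffusive}
\ee
This is the diffusive bound announced in the Introduction.

It is made uniform in $r$ by the Rademacher-Menshov argument. For $|r|\leq L/2$, the difference $F_r-F_0$ is a sum of increments over dyadic intervals, at most one of each length $2^j$. There are at most $L/2^j$ intervals of that length, so the largest of their squared increments has mean at most $L2^{-j}g(2^j)\lesssim L$. Summing over the $O(\ln L)$ lengths,
\be
\big\|\max_r|F_r-F_0|\big\|\lesssim L^{1/2}.
\label{maximal}
\ee

Finally, put $f_r(y)=\lambda_{(re_i,y)}-\lambda_{(0,y)}$ and $\hat f_r(k)=\sum_{y=1}^Lf_r(y)e^{-2\pi{\rm i}ky/L}$. By Fourier inversion, the sum of $f_r$ over any subinterval of $\{1,\dots,L\}$ is bounded in modulus by $\sum_{|k|\leq L/2}|\hat f_r(k)|/(1+|k|)$. Labels change along a line only next to a bad site, so $\{1,\dots,L\}$ splits into at most $4N+1$ intervals on which $f_r$ is constant. Hence
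\[
R_i(0)\leq(4N+1)\sum_{|k|\leq L/2}\frac{\max_r|\hat f_r(k)|}{1+|k|}.
\]
We apply Eq.~(\ref{maximal}) with sines and cosines as weights. The Schwarz inequality and Eq.~(\ref{N}) then give Eq.~(\ref{flat}).

\subsection{Single interface}

We now exclude three or more interfaces. Let $u(y)$ be the square wave defined by $u(y)=1$ for $1\leq y\leq L$ and $u(y+L)=-u(y)$. Let $\Delta_j$ be the number of sites of the torus with $\lambda_x\neq u(x_d-j)$. We define the position $Y\in\mathbb{Z}_{2L}$ of the interface as a minimizer of $\Delta_j$, with ties broken uniformly at random. A unit vertical translation shifts $Y$ by one. Therefore $Y$ is exactly uniform, and it is independent of every variable invariant under vertical translations. We shall prove that
\be
\langle\Delta_Y\rangle\lesssim L^{d-1/2}.
\label{single}
\ee

For the horizontal layer at height $y$, let $\epsilon_y$ be the fraction of sites with $\lambda_x\neq b$, minimized over $b=\pm1$. By Eq.~(\ref{flat}) and translation invariance, two sites of a layer have different labels with probability $\lesssim L^{-1/2}$. By Eq.~(\ref{N}), a given site is bad with probability $\lesssim1/L$. Comparison with one reference site thus gives $\langle\epsilon_y\rangle\lesssim L^{-1/2}$.

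Call a layer {\it regular} if $\epsilon_y\leq K^{-d}$. Its {\it sign} is then the minimizing $b$, and its sites with $\lambda_x\neq b$ are {\it exceptional}. By Eq.~(\ref{overlap}), regular layers within distance $K$ have the same sign. Call a layer {\it pure} if all layers within distance $3K$ of it are regular. By Markov's inequality, a given layer fails to be pure with probability $\lesssim L^{-1/2}$.

If there are pure layers, their sign changes an odd number of times per period. Suppose that it changes more than once. Then there are pure layers
\[
y_1<y_2\leq y_3<y_4\leq y_1+L
\]
with opposite signs at $y_1,y_2$ and opposite signs at $y_3,y_4$. We draw one conclusion about $\omega$ from each pair.

\begin{itemize}
\item \underline{First pair} - The layers $y=y_1+3K$ and $y'=y_2-3K$ are regular, have opposite signs, and satisfy $y'-y>K$. Let $W$ be the set of their exceptional sites, so that $|W|\leq2K^{-d}L^{d-1}$. An open path joining these layers lies in a large cluster, and so its spin equals the label of each good endpoint. Hence the following event $D_W$ occurs: no open path in the slab $y\leq x_d\leq y'$ joins the two layers and avoids $W$.

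We now use a version of the minimal section argument of Refs.~\cite{Bodineau99,CP}. For fixed $W$, the event $D_W$ does not involve the bonds incident to $W$. If these are closed as well, the slab cannot be crossed and $A$ occurs. Each bond is closed with conditional probability at least $1-p$, and therefore
\be
\phi_L(D_W)\leq e^{4d\beta J|W|}\,\phi_L(A).
\label{cut}
\ee
The number of possible sets $W$ is at most $\exp(CK^{-d}L^{d-1}\ln L)$.

\item \underline{Second pair} - At least half of the vertical lines have opposite nonzero labels at heights $y_3$ and $y_4$. Each of these lines has a bad site in between. Among them we can select $k=\lfloor\frac12(L/20K)^{d-1}\rfloor$ separated bad sites. Their boxes $\Lambda_{2K}$ avoid the slab of the first pair and its periodic images. By Eq.~(\ref{peierls}), the $\phi_L$-probability that such sites exist, conditionally on $D_W$, is at most $(Ve^{-cK})^k$.
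\end{itemize}

We multiply the two bounds, sum over $W$ and over the four heights, and divide by $\phi_L(A)$ according to Eq.~(\ref{cond}). The factor $\phi_L(A)$ cancels, so the value of the surface tension is never needed. The probability of more than one sign change is at most
\[
L^4\exp\big[L^{d-1}\big(CK^{-d}\ln L-cK^{2-d}\big)\big]\leq e^{-\sqrt L}.
\]
Outside this event there is a $j$ such that every pure layer $y$ has sign $u(y-j)$. Then $\Delta_j\leq L^{d-1}\sum_{y=1}^L(\epsilon_y+\mathbf{1}[y\text{ is not pure}])$, and averaging proves Eq.~(\ref{single}).

Let ${\cal D}$ be the set of sites within distance $2K$ of a site counted in $\Delta_Y$. By Eqs.~(\ref{split}) and~(\ref{single}),
\be
s_x=u(x_d-Y)\,\psi_x\quad\text{for }x\notin{\cal D},\qquad\langle|{\cal D}|\rangle\lesssim L^{d-1/2}.
\label{structure}
\ee
This is a rigorous, multiplicative counterpart of the decomposition of the spin postulated in Ref.~\cite{FCZ}.

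\subsection{Magnetization distribution}

It remains to average out $\psi$. Let $X$ be as in Eq.~(\ref{local}), and let $a_x$, $x\in\{1,\dots,L\}^d$, be fixed weights with $|a_x|\leq1$. We claim that, with $P$-probability at least $1-e^{-L}$,
\be
\Big|\frac1V\sum_xa_x\big(\psi_{X+x}-\langle s_X\rangle_+\big)\Big|\lesssim L^{-1/2}.
\label{thermal}
\ee

Say that $x$ and $x'$ conflict if $X+x'$ meets $X+x+\Lambda_{5K}$ modulo $L$. Each site has at most $n^2(10K+1)^d$ conflicts, so the sites can be divided into $CK^d$ classes free of conflicts. Under $\Phi$, Eq.~(\ref{local}) shows that each term has conditional mean at most $2e^{-cK}$ in modulus, given the previous terms of its class. After these means are subtracted, the sum over a class is a martingale with at most $V$ increments, each bounded by $2$. By Azuma's inequality, its modulus exceeds $L^{d-1/2}\ln L$ with $\Phi$-probability at most $2\exp(-L^{d-1}\ln^2L/8)$. This outweighs both the factor in Eq.~(\ref{density}) and the number of classes, which proves the claim.

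Since the failure probability is so small, Eq.~(\ref{thermal}) holds simultaneously for $2L$ choices of the weights, with probability at least $1-2Le^{-L}$. We may therefore let the weights depend on $Y$, and no independence between $\psi$ and $Y$ has to be assumed.

Take $X=\{0\}$ and $a_x=u(x_d-Y)$, with $-L<Y\leq L$. The spatial mean of these weights is $1-2|Y|/L$. From Eqs.~(\ref{structure}) and~(\ref{thermal}) we get
\be
\Big\langle\,\Big|m-m_+\Big(1-\frac{2|Y|}{L}\Big)\Big|\,\Big\rangle\lesssim L^{-1/2}.
\ee
Since $Y$ is uniform, Eq.~(\ref{res.1}) follows.

In particular $\langle m^{2k}\rangle\to m_+^{2k}/(2k+1)$. The case $k=1$, $d=2$ is the relation tested numerically in Ref.~\cite{FCZ}. If a field $h$ acts on $\{1,\dots,L\}^d$, with $\alpha=\beta hVm_+$ fixed, reweighting by $e^{\beta hVm}$ shows that the mean magnetization tends to the Langevin function $m_+(\coth\alpha-1/\alpha)$. The double peak of the PBC case gives $m_+\tanh\alpha$ instead.

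\subsection{Correlation function}

Let $X$ be as in Eq.~(\ref{res.2}). By translation invariance, $\langle s_X\rangle=V^{-1}\sum_x\langle s_{X+x}\rangle$. By Eq.~(\ref{structure}), for all but $n|{\cal D}|$ values of $x$,
\[
s_{X+x}=a_x\psi_{X+x},\qquad a_x=\prod_{k=1}^nu(y_k+x_d-Y).
\]
As $x_d$ runs over one period, $a_x=-1$ exactly when the jump of the square wave falls between $y_{2k-1}$ and $y_{2k}$ for some $k$. Hence, for every value of $Y$,
\[
\frac1V\sum_xa_x=1-\frac2L\sum_{k=1}^{n/2}(y_{2k}-y_{2k-1}).
\]
Equation~(\ref{thermal}) now gives Eq.~(\ref{res.2}).

For $n=2$, Eq.~(\ref{in.4}) shows that $G(r)|r_d|/L=O(1/L)$. So, uniformly for $|r|\leq L/2$,
\be
\Big|\langle s_0s_r\rangle-G(r)-m_+^2\Big(1-\frac{2|r_d|}{L}\Big)\Big|\lesssim L^{-1/2}.
\label{twopoint}
\ee
Along the axes of the square lattice this is the form proposed in Ref.~\cite{FCZ}. It now holds in every direction and dimension. It also shows that the deficit of the horizontal plateau below $m_+^2$, observed there, is $\lesssim L^{-1/2}$ whether or not the interface is rough.

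\section{Ergodicity}
\label{sec3}

A finite system is always ergodic, so the distinction between the two boundary conditions is one of time scales.

\subsection{PBC}

This case is well known. Below $T_c$ the set $|m|\leq2/V$ has equilibrium probability at most $e^{-cL^{d-1}}$~\cite{Pisztora,Bodineau05,GS}. A change in the sign of $m$ requires a flip from a configuration in this set. In equilibrium, the mean number of such flips up to time $t$ is at most $Vte^{-cL^{d-1}}$. A typical initial state therefore keeps its sign up to time $e^{cL^{d-1}/2}$, and misses half of the Gibbs distribution.

\subsection{APBC}

The idea is to transform one equilibrium configuration into an independent one whose interface lies one unit higher, by exchanging the spins on which they disagree. We combine the two-replica clusters of Refs.~\cite{CMR,Sheffield} with the method of canonical paths~\cite{JS,Martinelli,BKMP}.

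\begin{itemize}
\item \underline{Two replicas} - Take two independent copies of all the variables of Section~\ref{sec2}, the second one primed. Put $\bar s=(s+s')/2$ and $q=(s-s')/2$. Define new bonds $\eta$ by opening each bond with $q_xq_{x'}=1$ independently, with probability $1-e^{-4\beta J}$. Since $s_xs_{x'}+s'_xs'_{x'}=2\bar s_x\bar s_{x'}+2q_xq_{x'}$, the joint law has the form
\be
\nu(\bar s,q,\eta)={\cal W}(\bar s)\,\rho^{|\eta|}\,\mathbf{1}[q_xq_{x'}=1\text{ on the open bonds of }\eta],\qquad\rho=e^{4\beta J}-1,
\label{nu}
\ee
where $|\eta|$ counts the open bonds and ${\cal W}$ depends on $\bar s$ only.

The same formula holds for two replicas in a box with plus boundary conditions, where $q$ can be reversed independently on each $\eta$-cluster. There, the probability that $0$ is connected to $r$ equals $\langle q_0q_r\rangle$, which is half the truncated correlation. By Eq.~(\ref{in.4}), for two independent plus states the origin is $\eta$-connected to $\partial\Lambda_K$ with probability at most $\sum_{r\in\partial\Lambda_K}G(r)/2\leq e^{-cK}$.

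\item \underline{Width of $\eta$} - Call $\eta$ {\it narrow} if the sites of the torus can be ordered so that at most $w$ open bonds leave any initial segment of the order. We claim that, for $w=L^{d-3/2}(\ln L)^C$ with $C$ large enough, and for every $j$,
\be
P(\eta\text{ is not narrow}\,|\,Y=j,\,Y'=j+1)\leq1/\ln L .
\label{narrow}
\ee

Let $B$ be the set of sites $x$ which are $\eta$-connected to $\partial\Lambda_K(x)$. Mark $x\in B$ if $\lambda$ and $\lambda'$ equal one and the same nonzero constant throughout $\Lambda_{2K}(x)$. By Eq.~(\ref{split}), $(s,s')=\pm(\psi,\psi')$ on $\Lambda_K(x)$ in that case. So the connection also occurs if $\eta$ is built from $\psi,\psi'$ with the same bond randomness. Under $\Phi\otimes\Phi$, by Eq.~(\ref{local}) and the previous paragraph, such connections occur at $k$ given separated sites with probability at most $e^{-cKk}$. Equation~(\ref{density}) then gives Eq.~(\ref{mark.1}). The proof of Eq.~(\ref{rp}) applies to the joint law of $(s,\omega,s',\omega',\eta)$, whose weight is again a product over bonds. Hence Eq.~(\ref{mark.2}) holds for these marks. Conditioning on $Y$ and $Y'$ multiplies its right hand side by at most $4L^2$.

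Suppose that $Y'=Y+1$ and $x\notin{\cal D}\cup{\cal D}'$. Then both labels are nonzero constants on $\Lambda_{2K}(x)$, and $\lambda'_x=u(x_d-1-Y)=\lambda_x$. So every site of $B$ is marked or lies in ${\cal D}\cup{\cal D}'$.

Let $H_a$ be the hyperplane $x_1=a$, and let $\Delta(a)$ be its contribution to $\Delta_Y$. We have $|\Delta(a)-\Delta(0)|\leq\sum_{v:v_1=0}R_1(v)$, and therefore
\[
\max_a|{\cal D}\cap H_a|\leq(4K+1)^d\Big[\frac{\Delta_Y}{L}+2\sum_{v:v_1=0}R_1(v)\Big].
\]
The right hand side is invariant under vertical translations, hence independent of $Y$. By Eqs.~(\ref{flat}) and~(\ref{single}) its mean is $\lesssim L^{d-3/2}$. The same holds for ${\cal D}'$, and the marked sites contribute $\lesssim L^{d-2}$. Thus the conditional mean of $\max_a|B\cap H_a|$ is $\lesssim L^{d-3/2}$.

Now order the sites as follows. First list, one after another, the $\eta$-clusters not contained in $B$. Each fits in a translate of $\Lambda_K$, so at most $d(2K+1)^d$ open bonds are cut at this stage. Then list the remaining sites, all in $B$, by increasing $x_1\in\{1,\dots,L\}$. An open bond leaving a segment which ends in $H_a$ must touch $B\cap H_a$ or $B\cap H_1$. There are at most $4d\max_a|B\cap H_a|$ such bonds, and Markov's inequality gives Eq.~(\ref{narrow}).

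\item \underline{Paths} - For each narrow $\eta$ fix a suitable order. Let $s^{(k)}$ equal $s'$ on the first $k$ sites and $s$ on the others. Thus $s^{(k)}=\bar s+q^{(k)}$, where $q^{(k)}$ is $q$ reversed on the first $k$ sites. Let $\eta^{(k)}$ be $\eta$ with the bonds leaving these sites closed. By Eq.~(\ref{nu}),
\[
\nu(\bar s,q,\eta)\leq\max(1,\rho)^w\,\nu(\bar s,q^{(k)},\eta^{(k)}).
\]
For given $k$, the new triple and the list of bonds that were closed determine $\eta$, hence the order, hence $q$. There are at most $(dV+1)^w$ such lists. Since $\bar s+q$ has law $\mu$ under $\nu$, every configuration $\zeta$ satisfies
\be
P(\eta\text{ is narrow},\,s^{(k)}=\zeta)\leq(CV)^w\mu(\zeta).
\label{congestion}
\ee

Let $s^x$ be $s$ with the spin at $x$ reversed, and let $c_x(s)\geq(1+e^{4d\beta J})^{-1}$ be the rate of this flip. The Dirichlet form is
\[
{\cal E}(f,g)=\tfrac12\sum_{s,x}\mu(s)c_x(s)[f(s^x)-f(s)][g(s^x)-g(s)].
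\]
Write $f(s')-f(s)$ as a sum of $V$ increments along the path. The Schwarz inequality and Eq.~(\ref{congestion}) give, for every $f$,
\be
\big\langle\mathbf{1}[\eta\text{ is narrow}]\,[f(s)-f(s')]^2\big\rangle\leq(CV)^{w+2}\,{\cal E}(f,f).
\label{poincare}
\ee

\item \underline{Loss of memory} - Put $h^\zeta_\tau(s)=Q_\tau(s,\zeta)/\mu(\zeta)$. By reversibility this is the density, with respect to $\mu$, of the process started from $\zeta$. The entropy $\sum_\zeta\mu(\zeta)\langle h^\zeta_\tau\ln h^\zeta_\tau\rangle$ is nonnegative and is at most $V\ln2$ at $\tau=0$. It decreases at the rate
\[
\sum_\zeta\mu(\zeta)\,{\cal E}(h^\zeta_\tau,\ln h^\zeta_\tau)\geq4\sum_\zeta{\cal E}(f_\zeta,f_\zeta),\qquad f_\zeta(s)=\sqrt{Q_\tau(s,\zeta)},
\]
because $(a-b)\ln(a/b)\geq4(\sqrt a-\sqrt b)^2$. So for any $t$ there is a $\tau\leq t$ with $\sum_\zeta{\cal E}(f_\zeta,f_\zeta)\leq V/t$.

Let $\delta(s,s')=\|Q_t(s,\cdot)-Q_t(s',\cdot)\|_{\rm TV}$. This distance does not increase with time, so the Schwarz inequality at time $\tau$ gives $\delta^2\leq\sum_\zeta[f_\zeta(s)-f_\zeta(s')]^2$. By Eq.~(\ref{poincare}), for $t\geq t_L=\exp(w\ln^2L)$,
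\[
\big\langle\mathbf{1}[\eta\text{ is narrow}]\,\delta^2\big\rangle\leq(CV)^{w+3}/t\leq L^{-10}.
\]
Together with Eq.~(\ref{narrow}), this shows that for every $j$
\be
P(\delta>L^{-2}\,|\,Y=j,\,Y'=j+1)\leq\frac1{\ln L}+\frac4{L^4}\leq\frac2{\ln L}.
\label{link}
\ee

Finally, we carry the interface around the system. Call two samples {\it linked} if $\delta\leq L^{-2}$. Call a sample with $Y=j$ {\it central} if it is linked, with probability greater than $2/3$, to an independent sample conditioned on $Y'=j+1$. By Eq.~(\ref{link}) and Markov's inequality, for each $j$ the samples which are not central have conditional probability at most $6/\ln L$.

Consequently, every central sample at $j$ is linked to some central sample at $j+1$. Moreover, two central samples at the same $j$ are linked to a common sample. Any two central samples are therefore joined by at most $2L+1$ links, and satisfy $\delta\leq(2L+1)/L^2$. Since $\mu=\sum_{s'}\mu(s')Q_t(s',\cdot)$, we conclude that
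\[
\sum_s\mu(s)\|Q_t(s,\cdot)-\mu\|_{\rm TV}\leq\langle\delta\rangle\leq\frac{12}{\ln L}+\frac{2L+1}{L^2},
\]
which proves Eq.~(\ref{res.3}).
\end{itemize}

For any observable with $|f|\leq1$, Eq.~(\ref{res.3}) bounds the equilibrium autocovariance by $26/\ln L$ at all times beyond $t_L$. The time average of $f$ over an interval of length $t_L\ln L$ therefore has variance $O(1/\ln L)$. In particular, the histogram of $m$ along a {\it single} equilibrium trajectory of this length converges in probability to the uniform distribution on $[m_-,m_+]$. Over the same time, a PBC trajectory does not change the sign of $m$, with probability tending to one.

\section{Conclusions}
\label{sec4}

We have shown that condensation of fluctuations takes place in the Ising model with APBC in every dimension $d\geq2$ and at every $0<T<T_c$. The distribution of the magnetization and all correlation functions have been determined, with an explicit error exponent. Time averages reproduce them on a time scale on which the periodic system is still confined to one phase.

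The results also clarify in what sense this state is critical. For a fixed set $X$ the bracket in Eq.~(\ref{res.2}) tends to one. The local thermodynamic limit is thus the even mixture of the two pure states, as with PBC, and the thermal correlation length stays finite. The correlations of range $L$ come entirely from the single collective coordinate $Y$.

Some quantitative questions remain open. Capillary wave theory suggests that the exponent $1/2$ in Eq.~(\ref{twopoint}) is optimal in $d=2$ and can be improved in $d\geq3$, but we have proved only the upper bound. The time $t_L$ is also only an upper bound, and it concerns typical initial states rather than the worst one. In $d=2$ one expects a polynomial time, as recently established for plus boundary conditions~\cite{GG}.

\end{document}
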